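# Sharp asymptotics of the field between nearly touching insulating or weakly conducting inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two strictly convex inclusions in $\mathbb R^n$, $n\ge3$, at distance $\varepsilon$, with conductivities $k_\pm\in[0,1]$ in a matrix of conductivity $1$. We prove the optimal bound $|\nabla u(x)|\le C(k_++k_-+\sqrt\varepsilon+|x|)^{\alpha-1}$, where $\alpha$ is the exponent of the insulated problem. We then find the leading term of $\nabla u$, uniformly in all parameters, and determine which applied fields attain the rate. For balls the leading term is explicit up to one coefficient, which comes from the touching configuration. The asymptotic formula is new also for perfect insulators.

## 1. Introduction

### 1.1 Setting

Let $n\ge3$, $d=n-1$ and $x=(x',x_n)$. Let $D^0_\pm$ be bounded convex $C^{2,\gamma}$ domains, $0<\gamma<1$, with $0\in\partial D_\pm^0$ and $\overline{D^0_\pm}\setminus\{0\}\subset\{\pm x_n>0\}$. Near $0$ their boundaries are graphs $x_n=f_\pm(x')$. We assume that
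$$f_+-f_-=Q(x')+O(|x'|^{2+\gamma})$$
for a positive definite quadratic form $Q$.

Put $D_\pm=D^0_\pm\pm\frac\varepsilon2e_n$ and $\Omega=\mathbb R^n\setminus\overline{D_+\cup D_-}$. We write $\Omega^0$ for $\Omega$ when $\varepsilon=0$. Let $a=1$ in $\Omega$ and $a=k_\pm\in[0,1]$ in $D_\pm$.

A *solution* is a function $u\in H^1_{\rm loc}$ that satisfies $\operatorname{div}(a\nabla u)=0$ weakly and is harmonic in $D_\pm$. For $k_\pm=0$ this is the insulated (Neumann) problem, with $u$ extended harmonically into the insulators. Set
$$k=k_++k_-,\qquad \rho=k+\sqrt\varepsilon,\qquad R(x)=\rho+|x|.$$

Let $g_\pm=f_\pm\pm\varepsilon/2$ and $\delta=g_+-g_-$. Fix $r_0\in(0,1)$ so small that, for $\varepsilon\le r_0^2$, the inclusions are given in $\{|x'|,|x_n|<2r_0\}$ by $\pm(x_n-g_\pm)>0$, and there
$$|\nabla g_\pm|\le\tfrac12,\qquad \delta\asymp\varepsilon+|x'|^2,\qquad \delta\le\tfrac15(\sqrt\varepsilon+|x'|).$$
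Unless stated otherwise, $0<\varepsilon\le r_0^2$. Constants in estimates for solutions do not depend on $\varepsilon$ or $k_\pm$.

For an entire harmonic function $H$, let $u^H$ be the solution in $\mathbb R^n$ with $u^H-H\to0$ at infinity. Let $u^H_*$ be the corresponding variational solution for the touching insulators, defined in $\Omega^0$. Both are constructed in §6.

On $S=\mathbb S^{d-1}$ consider the eigenvalue problem
$$-\operatorname{div}_S(Q\nabla_SY)=\lambda QY. \tag{1}$$
Let $\lambda_1$ be its first positive eigenvalue, and define $\alpha>0$ by $\alpha(\alpha+d)=\lambda_1$. Testing with the coordinate functions gives $\lambda_1\le d-1$ (see [DLY2]), so $\alpha<1$. Let $\mathcal H$ be the finite-dimensional space of functions $\phi(r\theta)=r^\alpha Y(\theta)$ with $Y$ in the $\lambda_1$-eigenspace. These functions solve $\operatorname{div}(Q\nabla\phi)=0$.

### 1.2 Previous results

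Bao, Li and Yin [BLY] proved the upper bound $\varepsilon^{-1/2}$ for insulators. For two insulating unit balls in $\mathbb R^3$, Yun [Y] found the optimal rate $\varepsilon^{(\sqrt2-2)/2}$ on the shortest segment between them. Li and Yang [LY] and Weinkove [W] improved the bound of [BLY] in the whole gap.

The best known result for $k_\pm=0$ is the following estimate in the gap:
$$|\nabla u|\le C(\varepsilon+|x'|^2)^{(\alpha-1)/2}. \tag{2}$$
Dong, Li and Yang proved (2) when $Q$ is a multiple of $|x'|^2$, and proved its optimality for balls [DLY1]. They treated general $Q$ with an arbitrarily small loss in the exponent [DLY2]. Li and Zhao [LZ] removed this loss. They also proved a matching lower bound when the inclusions are symmetric in each of $x_1,\dots,x_{n-1}$ and the first eigenspace contains a function odd in one of these variables. Other recent proofs of upper bounds are in [M, C].

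The 2026 survey of Dong and Yang [DY, §3.1] states: "What remains missing is a precise asymptotic expansion for $\nabla u$". For two equal insulating spheres, a formal matched expansion appears in [SVA].

For fixed $k_\pm>0$ the gradient is bounded independently of $\varepsilon$ [LV]. The sharp joint dependence on $k_\pm$ and $\varepsilon$ is known for disks in the plane [AKL, AKLLL]. I know of no such result for $n\ge3$. The recent paper [DYZ] treats a different model, with imperfect interfaces and conductivities bounded below.

### 1.3 New results

**Theorem 1 (uniform bound).** There is $C=C(D^0_\pm)$ such that, for all $k_\pm\in[0,1]$, every bounded solution in $B_{r_0}$ satisfies
$$|\nabla u(x)|\le C\,\big(k_++k_-+\sqrt\varepsilon+|x|\big)^{\alpha-1}\operatorname*{osc}_{B_{r_0}}u,\qquad |x|\le r_0/2.$$
This holds both in the gap and inside the inclusions.

The leading term is described by a model problem. For $\tau,\kappa\ge0$ put $\sigma=\kappa+\sqrt\tau$. A **$(\tau,\kappa)$-profile** is a continuous function $V$ on $\mathbb R^n$ with the following properties:

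- $V$ is even in $y_n$, harmonic in $\{y_n>0\}$, and $V(0)=0$.
- $V$ is $C^1$ on $\{y_n\ge0,\ \sigma+|y|>0\}$, and $|\nabla V|\le C(\sigma+|y|)^{\alpha-1}$ for some $C$.
- In the sense of distributions on $\mathbb R^d$,
$$\operatorname{div}'\big((\tau+Q)\nabla'V(\cdot,0)\big)+\kappa\,\partial_nV(\cdot,0^+)=0. \tag{3}$$

We say that $V$ has *leading term* $\phi\in\mathcal H$ if $V(y',0)=\phi(y')+o(|y'|^\alpha)$ as $|y'|\to\infty$.

**Theorem 2 (asymptotics and sharpness).**

(a) For all $\tau,\kappa\ge0$ and $\phi\in\mathcal H$ there is exactly one $(\tau,\kappa)$-profile $V^\phi_{\tau,\kappa}$ with leading term $\phi$.

(b) There is a surjective linear map $H\mapsto\phi_H\in\mathcal H$ such that
$$u_*^H(x',0)=\text{const}+\phi_H(x')+o(|x'|^\alpha)\quad\text{as }x'\to0.$$

(c) With $V=V^{\phi_H}_{\varepsilon,k}$,
$$\nabla u^H(x)=\begin{cases}\big(\nabla'V(x',0),\,0\big)+o(1)R(x)^{\alpha-1},&x\in\Omega,\\[2pt] \nabla V(x)+o(1)R(x)^{\alpha-1},&x\in D_\pm.\end{cases}$$
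Here $o(1)\to0$ as $R(x)\to0$, with no restriction on the relative sizes of $k_+$, $k_-$, $\varepsilon$ and $|x|$.

(d) As $\rho\to0$, the quantity $\sup_{\Omega\cap B_{r_0/2}}|\nabla u^H|$ is comparable to $\rho^{\alpha-1}$ if $\phi_H\ne0$. It is $o(\rho^{\alpha-1})$ if $\phi_H=0$.

So Theorem 1 is sharp for every pair of inclusions as in §1.1, with no symmetry assumption. The rate is attained exactly for $H$ outside a subspace of codimension $\dim\mathcal H\geq1$.

Now suppose $Q=\mu|x'|^2$. This includes balls of radii $r_\pm$, where $\mu=\frac12(r_+^{-1}+r_-^{-1})$. Then $\alpha(\alpha+n-1)=n-2$, and $\phi_H=|x'|^{\alpha-1}b_H\cdot x'$ for some $b_H\in\mathbb R^d$. For $\nu\ge0$ define
$$E(\nu)=c_n\int_1^\infty(s^2-1)^{\alpha+\frac n2-1}\Big(\frac{s-1}{s+1}\Big)^{\nu}\frac{ds}{s^{n+\alpha}},\qquad 
c_n=\frac{\Gamma(\frac{n+\alpha}2)\,\Gamma(1-\frac\alpha2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)\,\mathrm B(2\alpha+n-1,1-\alpha)}.$$

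**Theorem 3 (explicit formula).** Let $Q=\mu|x'|^2$. As $\rho\to0$, uniformly for $|x_n|<\varepsilon/2$,
$$\nabla u^H(0',x_n)=\Big(\frac\varepsilon\mu\Big)^{\frac{\alpha-1}2}E\Big(\frac{k_++k_-}{2\sqrt{\mu\varepsilon}}\Big)\big((b_H,0)+o(1)\big). \tag{4}$$
Moreover,
$$E(0)=\frac{\Gamma(\frac{n+\alpha}2)^2}{\Gamma(\frac{n+1}2)\Gamma(\alpha+\frac{n-1}2)},\qquad E(\nu)\sim c_n\Gamma(1-\alpha)(2\nu)^{\alpha-1}\quad(\nu\to\infty). \tag{5}$$
If $D_\pm$ are balls and $H=x_1$, then $b_H=be_1$ with $b>0$. In that case $|\nabla u^H|\asymp\rho^{\alpha-1}$ on the whole shortest segment, for all $k_\pm\in[0,1]$ and $0<\varepsilon\le r_0^2$.

The full profile is given in (17) and (18). In Yun's setting, Theorem 3 replaces his two bounds by the limit
$$\lim_{\varepsilon\to0}\varepsilon^{\frac{2-\sqrt2}2}\,\nabla u^H\big|_{\text{segment}}=\frac{\Gamma(1+1/\sqrt2)^2}{\Gamma(\sqrt2)}\,(b_H,0).$$

The proofs use compactness, so they give no rate for the $o(1)$ terms. Averaging across the gap, the eigenvalue problem (1) and the comparison with $x_1$ in §7 follow ideas of [DLY1, DLY2]. Section 2 adapts Simon's scaling proof of the Schauder estimates [S]. Section 6 uses the Lax–Malgrange duality proof of Runge approximation.

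## 2. A uniform Schauder estimate

We call $\Omega,D_+,D_-$ the *phases*, and write $u_0,u_+,u_-$ for the restrictions of $u$ to them. For fixed parameters, classical regularity theory shows that solutions are continuous and locally $C^{1,\gamma}$ up to the interfaces in each phase. They also obey the maximum principle.

On $\partial D_\pm$, with unit normal $\mathbf n$,
$$\nabla u_0=T_\pm\nabla u_\pm,\qquad T_\pm=I-(1-k_\pm)\,\mathbf n\otimes\mathbf n,\qquad |T_\pm|\le1. \tag{6}$$
Define
$$p(x')=\frac1\delta\int_{g_-}^{g_+}\nabla'u\,dx_n,\qquad q_\pm(x')=(-\nabla g_\pm,1)\cdot\nabla u_\pm(x',g_\pm(x')).$$
Integrating $\Delta u=0$ across the gap gives the exact identity
$$\operatorname{div}'(\delta p)+k_+q_+-k_-q_-=0. \tag{7}$$

Let $[\nabla u]_B$ be the supremum of $|\nabla u(x)-\nabla u(y)|/|x-y|^\gamma$ over pairs $x,y\in B$ in the same phase. Call a ball $B_r(x_0)\subset B_{r_0}$ *admissible* if $r\le R(x_0)/2$. Every ball contained in an admissible ball is admissible.

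**Proposition 4.** If $u$ is a bounded solution in an admissible ball $B_r(x_0)$, then
$$r\|\nabla u\|_{L^\infty(B_{r/2}(x_0))}+r^{1+\gamma}[\nabla u]_{B_{r/2}(x_0)}\le C\operatorname*{osc}_{B_r(x_0)}u.$$

*Proof.* By shrinking the ball slightly, we may assume that all norms on it are finite.

**Step 1.** We claim that for each $\eta>0$ there is $C_\eta$ such that, for all admissible balls,
$$[\nabla u]_{B_{r/2}(x_0)}\le\eta[\nabla u]_{B_r(x_0)}+C_\eta r^{-\gamma}\|\nabla u\|_{L^\infty(B_r(x_0))}. \tag{8}$$

Suppose not. Then there is a sequence of parameters, balls and solutions, whose index we suppress, with
$$[\nabla u]_{B_r(x_0)}=1,\qquad G:=\|\nabla u\|_{L^\infty(B_r(x_0))}=o(r^\gamma).$$
There are also points $z,\tilde z\in B_{r/2}(x_0)$ in one phase with
$$|\nabla u(z)-\nabla u(\tilde z)|\ge\eta s^\gamma,\qquad s=|z-\tilde z|.$$
Since $\eta s^\gamma\le2G$, we have $s=o(r)$. Also $r\le R(z)\le C$. Hence
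$$s=o(R(z)),\qquad Gs^{1-\gamma}=o(R(z)), \tag{9}$$
and in particular both quantities tend to $0$.

Rescale by $x=z+sy$ and pass to a subsequence. The rescaled balls exhaust $\mathbb R^n$. Each interface either escapes to infinity or converges in $C^1_{\rm loc}$ to a plane. If neither escapes, then $\delta(z')=O(s)$. In that case $z'\to0$, so both planes are horizontal. They may coincide, and we call this the *collapsed case*.

For each phase $i$ that does not escape, choose $z_i$ in its closure with $|z_i-z|=O(s)$. The fields
$$s^{-\gamma}\big(\nabla u_i(z+sy)-\nabla u_i(z_i)\big)$$
have Hölder seminorm at most $1$. Extend them to $\mathbb R^n$ with bounded seminorm. Along a subsequence they converge locally uniformly to fields $W_i$. By the choice of $z,\tilde z$, one of the $W_i$ is nonconstant on the corresponding closed limit phase.

In each limit phase with nonempty interior, $W_i=\nabla U_i$ with $U_i$ harmonic. The matrices $T_\pm$ are Lipschitz along the interfaces. So (6) and $Gs^{1-\gamma}\to0$ give
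$$W_0-T_\pm W_\pm=\text{const}\quad\text{on the corresponding limit plane}, \tag{10}$$
where $T_\pm$ now denotes the limiting constant matrix.

In the collapsed case we need one more equation. Put $\delta_0=\delta(z')=o(s)$ and $\Lambda=\delta_0/s+k$. Since $|z_n|\le\delta_0+O(s)$, (9) gives
$$R(z)\le C(k+\sqrt{\delta_0})\le C(\Lambda+\sqrt{s\Lambda}).$$
As $s\le R(z)$, it follows that $R(z)\le C\Lambda$. Thus $s=o(\Lambda)$ and $Gs^{1-\gamma}=o(\Lambda)$. For bounded $y'$ we also have
$$s^{-1}|\delta(z'+sy')-\delta_0|\le C(\sqrt{\delta_0}+s)\le C(\sqrt{s\Lambda}+s)=o(\Lambda).$$

Let $\tilde p(y')=s^{-\gamma}(p(z'+sy')-p(z'))$, and define $\tilde q_\pm$ in the same way. Up to additive constants, $\tilde p$ converges to the horizontal part $W_0'$ of $W_0$ on the limit plane, and $\tilde q_\pm$ converges to $W_\pm\cdot e_n$. Since $\nabla\delta$ is Lipschitz, (7) becomes, on bounded sets,
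$$\operatorname{div}'\big(s^{-1}\delta(z'+sy')\,\tilde p\big)+k_+\tilde q_+-k_-\tilde q_-=\text{const}+O(Gs^{1-\gamma}).$$
Divide by $\Lambda$ and pass to the limit in distributions. We obtain
$$m\operatorname{div}'W_0'+m_+W_+\cdot e_n-m_-W_-\cdot e_n=\text{const}, \tag{11}$$
where $m,m_\pm\ge0$ and $m+m_++m_-=1$.

We now show that all the $W_i$ are constant. If there is no limit plane, this is Liouville's theorem. Otherwise, rotate so that the planes are horizontal, and take the Fourier transform in $y'$. As a distribution on $\{\xi\ne0\}$,
$$\widehat U_i(\xi,y_n)=A_i(\xi)e^{-|\xi|y_n}+B_i(\xi)e^{|\xi|y_n}.$$
In a half-space, polynomial growth excludes the growing exponential.

The constants in (10) and (11) have Fourier support at $0$. So on $\{\xi\ne0\}$ the transformed traces from the two sides of each plane agree. These traces are annihilated by one of the following multipliers:

- for one interface, $(1+k_\pm)|\xi|$;
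- for two interfaces at distance $h>0$,
$$|\xi|\begin{pmatrix}k_++\coth h|\xi|&-1/\sinh h|\xi|\\-1/\sinh h|\xi|&k_-+\coth h|\xi|\end{pmatrix};$$
- in the collapsed case, $m|\xi|^2+(m_++m_-)|\xi|$.

Each multiplier is smooth and invertible for $\xi\neq0$; the displayed matrix has determinant at least $1$. Hence $\widehat U_i(\cdot,y_n)$ is supported at $0$, and $U_i(\cdot,y_n)$ is a polynomial. It is affine because its growth is at most $|y'|^{1+\gamma}$.

It follows that $\partial_n^2U_i=0$, so $U_i=c_0+c_1y_n+(c_2+y_nc_3)\cdot y'$. The global Hölder bound on $\partial_nU_i$ forces $c_3=0$. Thus $W_i$ is constant. In the collapsed case $W_0$ is then constant on the plane by (10). This contradiction proves (8).

**Step 2.** For $x\in B_{r/2}(x_0)$ and $0<t\le r/8$ we have
$$|\nabla u(x)|\le Ct^\gamma[\nabla u]_{B_r(x_0)}+Ct^{-1}\operatorname*{osc}_{B_r(x_0)}u.$$
If $B_t(x)$ lies in one phase, this is the interior estimate for harmonic functions. If $x\in\overline{D_\pm}$, apply that estimate in $B_t(x\pm2te_n)\subset D_\pm$ and use the Hölder seminorm. In the remaining case, $x\in\Omega$ is within distance $t$ of an interface point. There $|\nabla u_0|\le|\nabla u_\pm|$ by (6), and the preceding argument applies.

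**Step 3.** Put $N(x,t)=t\|\nabla u\|_{L^\infty(B_t(x))}+t^{1+\gamma}[\nabla u]_{B_t(x)}$. Steps 1 and 2 show that, for every $\eta>0$ and every $B_t(x)\subset B_r(x_0)$,
$$N(x,t/4)\le\eta N(x,t)+C_\eta\operatorname{osc}u.$$
Let $N_*$ be the supremum of $N(x,t)$ over balls with $B_{2t}(x)\subset B_r(x_0)$. For such a ball,
$$N(x,t)\le C\sup_{y\in B_t(x)}N(y,t/8)\le C\eta N_*+CC_\eta\operatorname{osc}u.$$
Choosing $\eta$ small gives $N_*\le C\operatorname{osc}u$. ∎

## 3. The first angular mode

Write $\omega(s)=\operatorname{osc}_{B_s}u$. For a function $v(x')$, let $Y$ be the orthogonal projection of $\theta\mapsto s^{-\alpha}v(s\theta)$ onto the $\lambda_1$-eigenspace in $L^2(S,Q\,d\theta)$. Set $\pi_sv=r^\alpha Y(\theta)\in\mathcal H$, and give $\mathcal H$ the norm $|r^\alpha Y|=\|Y\|$.

For a function on $\mathbb R^n$, $\pi_s$ acts on its restriction to $\{x_n=0\}$. Note that $\pi_s$ annihilates constants, and that $\pi_L(s^{-\alpha}u(s\,\cdot))=\pi_{Ls}u$.

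**Lemma 5.** Let $8\rho\le r\le r_0$. Let $u$ be a solution in $B_r$ with $\omega(s)\le Ms^\alpha$ for $\rho\le s\le r$. Then
$$\|\nabla u\|_{L^\infty(B_{R(x)/4}(x))}+R(x)^\gamma[\nabla u]_{B_{R(x)/4}(x)}\le CMR(x)^{\alpha-1}\qquad(|x|\le r/2), \tag{12}$$
$$|\pi_su-\pi_tu|\le CM(\rho/s+t^\gamma)\qquad(\rho\le s\le t\le r/2). \tag{13}$$

*Proof.* Proposition 4 in $B_{R(x)/2}(x)$ gives (12).

Let $v=u(\cdot,0)$ and $R=\rho+|x'|$. The vertical segment across the gap has length $\delta\le\min(CR^2,R/5)$. So (12) gives $|p-\nabla v|\le CMR^{\alpha-1+\gamma}$. By (7),
$$\operatorname{div}(Q\nabla v)=\operatorname{div}F+h,\qquad F=Q\nabla v-\delta p,\qquad h=k_-q_--k_+q_+,$$
and
$$|F|\le CMR^{\alpha-1}(\varepsilon+R^{2+\gamma}),\qquad |h|\le CMkR^{\alpha-1}.$$

Take $\phi=r^\alpha Y\in\mathcal H$ of norm $1$, and set $c(s)=s^{-\alpha}\int_SQ\,v(s\theta)Y\,d\theta$. Green's identity on $\{|x'|<s\}$ has no contribution from the origin, and gives
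$$s^{d+1+2\alpha}c'(s)=\int_{|x'|=s}\phi\,F\cdot\theta+\int_{|x'|<s}(h\phi-F\cdot\nabla\phi).$$
For $s\ge\rho$ the right side is bounded by $CMs^{d+2\alpha-2}(\varepsilon+ks+s^{2+\gamma})$. Hence $|c'(s)|\le CM(\rho s^{-2}+s^{\gamma-1})$. Integration gives (13). ∎

## 4. Profiles

A harmonic function in a half-space that is continuous up to the boundary and grows sublinearly is the Poisson extension of its trace. This follows from odd reflection and Liouville's theorem. In particular it applies to profiles.

**Lemma 6.** Every profile $V$ has a leading term $\phi$, and $\phi=\lim_{L\to\infty}\pi_LV$. If $\phi=0$, then $V=0$. If $\tau=\kappa=0$, then $V(\cdot,0)=\phi$.

*Proof.* The trace $v=V(\cdot,0)$ satisfies $|v|\le C|y'|^\alpha$ and
$$\operatorname{div}(Q\nabla v)=\operatorname{div}F+h,\qquad F=-\tau\nabla v,\qquad h=-\kappa\,\partial_nV(\cdot,0^+).$$
Here $|F|+|h|\le C|y'|^{\alpha-1}$.

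Let $(Y_l)_{l\ge0}$ be an orthonormal eigenbasis for (1). Write the eigenvalues as $\lambda_l=\beta_l(\beta_l+d)$ with $\beta_l\ge0$. Evaluating $v,F,h$ at $r\theta$, define
$$v_l=\int_SQvY_l,\quad F_l=\int_S(F\cdot\theta)Y_l,\quad F_l^*=\lambda_l^{-1/2}\int_SF\cdot\nabla_SY_l,\quad h_l=\int_ShY_l,$$
with $F_0^*=0$. By Bessel's inequality, the last three sequences have $\ell^2$ norm at most $Cr^{\alpha-1}$.

Testing the equation with $\chi(r)Y_l(\theta)$, where $\chi\in C_c^\infty(0,\infty)$, gives
$$\int_0^\infty(r^2v_l'\chi'+\lambda_lv_l\chi)\,r^{d-1}dr=\int_0^\infty\Big(F_l\chi'+\frac{\sqrt{\lambda_l}}rF_l^*\chi-h_l\chi\Big)r^{d-1}dr.$$
This ordinary differential equation has the Green function
$$G_l(r,s)=(d+2\beta_l)^{-1}\min(r,s)^{\beta_l}\max(r,s)^{-d-\beta_l}.$$
A particular solution is therefore
$$\tilde v_l(r)=\int_0^\infty\Big(F_l\,\partial_sG_l+\frac{\sqrt{\lambda_l}}sF_l^*G_l-h_lG_l\Big)s^{d-1}ds.$$
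Uniformly in $l$, we have $(1+\sqrt{\lambda_l})G_l+s|\partial_sG_l|\le C\max(r,s)^{-d}$. Minkowski's inequality gives
$$\|(\tilde v_l(r))\|_{\ell^2}\le C\int_0^\infty\frac{(s^{\alpha-2}+s^{\alpha-1})s^{d-1}}{\max(r,s)^d}\,ds\le C(r^{\alpha-2}+r^{\alpha-1}).$$
The integral converges because $d\ge2$ and $0<\alpha<1$.

Now $v_l-\tilde v_l=A_lr^{\beta_l}+B_lr^{-d-\beta_l}$. Letting $r\to0$ shows that $B_l=0$. Letting $r\to\infty$ shows that $A_l=0$ when $\beta_l>\alpha$. So there are a constant $A$ and $\phi\in\mathcal H$ such that $w=v-A-\phi$ satisfies
$$\|w(r\,\cdot)\|_{L^2(S)}\le Cr^{\alpha-1}\qquad(r\ge1).$$
The function $w$ solves the same equation as $v$. The local boundedness estimate [GT, Theorem 8.17], applied on rescaled annuli, gives $|w(y')|\le C|y'|^{\alpha-1}$ for large $|y'|$. Thus $\phi$ is the leading term. If $\tau=\kappa=0$, then $\tilde v_l=0$, so $v=\phi$.

Suppose finally that $\phi=0$ and $\sigma>0$. Then $v-A$ tends to $0$ at infinity, and so does its Poisson extension $V-A$. For $t>0$ the function $\psi=(V-A-t)_+$ is Lipschitz with compact support. Testing (3) with it gives
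$$\int_{y_n=0}(\tau+Q)|\nabla'\psi|^2+\kappa\int_{y_n>0}|\nabla\psi|^2=0.$$
Hence $v\le A$. In the same way $v\ge A$. So $V$ is constant, and $V(0)=0$ gives $V=0$. ∎

**Lemma 7.** Let $u_j$ satisfy the hypotheses of Lemma 5, with radii $r_j$ and a fixed $M$. Let $s_j\ge\rho_j$ and $s_j/r_j\to0$. Then along a subsequence $\varepsilon_j/s_j^2\to\tau$ and $k_j/s_j\to\kappa$, and
$$U_j(y)=s_j^{-\alpha}\big(u_j(s_jy)-u_j(0)\big)$$
converges locally uniformly to a $(\tau,\kappa)$-profile $V$. In each half-space, $V$ satisfies (12) with $R$ replaced by $\sigma+|y|$.

Moreover, suppose $y_j\to y$ and $\sigma+|y|>0$. If $s_jy_j\in D_\pm$, then $\nabla U_j(y_j)\to\nabla V(y)$, taken from the corresponding side. If $s_jy_j\in\Omega$, then $\nabla U_j(y_j)\to(\nabla'V(y',0),0)$.

*Proof.* On bounded sets the rescaled interfaces converge in $C^1$ to $\{y_n=0\}$. By (12), $|\nabla U_j|\le C|y|^{\alpha-1}$, so the $U_j$ are uniformly $C^\alpha$ on bounded sets. A subsequential limit $V$ is harmonic in both half-spaces. It is even, since both halves are the Poisson extension of the same trace.

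The Hölder bound in (12) gives the convergence of the gradients in the inclusions, up to the boundary. In the gap, combine that bound with (6). Since $k_j\to0$, the matrices $T_\pm$ converge to the horizontal projection.

Finally, let $p_j,q_{\pm,j}$ be the quantities in (7) formed from $U_j$. Then
$$\operatorname{div}'\big(s_j^{-2}\delta_j(s_jy')\,p_j\big)+\frac{k_{+,j}}{s_j}q_{+,j}-\frac{k_{-,j}}{s_j}q_{-,j}=0.$$
Here $s_j^{-2}\delta_j(s_jy')\to\tau+Q(y')$. For $y'\ne0$ we have $p_j\to\nabla'V(\cdot,0)$ and $q_{\pm,j}\to\pm\partial_nV(\cdot,0^+)$. These functions are dominated by the locally integrable function $C|y'|^{\alpha-1}$. Passing to the limit gives (3). ∎

## 5. Proof of Theorem 1

We prove that there is $C$ such that, for every $r\le r_0$ and every bounded solution in $B_r$,
$$\omega(s)\le C(s/r)^\alpha\,\omega(r)\qquad(\rho\le s\le r). \tag{14}$$

If this fails, there are parameters, radii $r_j$ and solutions $u_j$ with
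$$\sup_{\rho_j\le s\le r_j}s^{-\alpha}\omega_j(s)=1,\qquad r_j^{-\alpha}\omega_j(r_j)\to0.$$
Choose $s_j\in[\rho_j,r_j]$ with $s_j^{-\alpha}\omega_j(s_j)\ge\frac12$. Then $s_j/r_j\to0$. Lemma 7 yields a profile $V$ with $\operatorname{osc}_{B_1}V\ge\frac12$.

Fix $L\ge1$ and $0<t\le\frac12$. For large $j$, (13) gives
$$|\pi_LU_j|\le|\pi_{tr_j}u_j|+C(L^{-1}+t^\gamma)\le C(tr_j)^{-\alpha}\omega_j(r_j)+C(L^{-1}+t^\gamma).$$
Let $j\to\infty$, then $t\to0$, then $L\to\infty$. We find that the leading term of $V$ is $0$. By Lemma 6, $V=0$, which is a contradiction. This proves (14).

If $\rho\le r_0/8$, Theorem 1 follows from (14) and (12). If $\rho>r_0/8$, it follows from Proposition 4 in balls of radius $r_0/16$. ∎

## 6. Proof of Theorem 2

### 6.1 The touching limit

Fix a ball $B_N\supset B_{2r_0}$ that contains $\overline{D_\pm}$ for all $\varepsilon\le r_0^2$. Let $\tilde H=\chi H$, where $\chi$ is smooth, vanishes on $B_{2N}$ and equals $1$ outside $B_{3N}$.

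For a connected open set $O\supset\mathbb R^n\setminus B_N$, put
$$X(O)=\{w\in H^1_{\rm loc}(O):\ \nabla w\in L^2(O),\ w\in L^{2n/(n-2)}(\mathbb R^n\setminus B_N)\}.$$
By the Sobolev inequality outside $B_N$, this is a Hilbert space with norm $\|\nabla w\|_{L^2(O)}$.

Let $O$ be the complement of the closures of those inclusions that have zero conductivity. The Lax–Milgram theorem gives a unique $w\in X(O)$ with
$$\int_Oa\nabla w\cdot\nabla\psi=\int\psi\,\Delta\tilde H\qquad\text{for all }\psi\in X(O). \tag{15}$$
Then $u^H=\tilde H+w$, extended harmonically into any insulator. We define $u^H_*=\tilde H+w_*$ in the same way, with $O=\Omega^0$ and $a=1$.

Taking $\psi=w$ gives $\int a|\nabla w|^2\le C_H$. Interior estimates then bound $u^H$ on $\partial B_{3N/2}$, and the maximum principle bounds it inside. By (14), the estimates (12) and (13) hold for $u^H$ with $r=r_0$ and $M=C_H$, whenever $\rho\le r_0/8$.

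We claim that $u^H\to u^H_*$ locally uniformly in $\Omega^0$ as $\rho\to0$. Any subsequential limit of $w$ belongs to $X(\Omega^0)$. For $\psi\in X(\mathbb R^n)$, the inclusions contribute $O(\sqrt k)$ to (15). So the limit satisfies the equation defining $w_*$ for all such $\psi$.

The restrictions of these $\psi$ are dense in $X(\Omega^0)$. To see this, first truncate a function so that it is bounded. Then cut it off near the origin, which has zero capacity. Finally extend it across the remaining, regular, boundary. Hence the limit is $w_*$, and the claim follows.

Letting $\rho\to0$ in (13) shows that $\phi_H:=\lim_{t\to0}\pi_tu_*^H$ exists. It is linear in $H$, and
$$|\pi_tu^H_*-\phi_H|\le C_Ht^\gamma. \tag{16}$$

### 6.2 The map $H\mapsto\phi_H$ is onto

Fix $\phi\in\mathcal H$ of norm $1$, and let $0<r\le r_0/8$. We find $H$ with $|\phi_H-\phi|\le Cr^{\gamma/2}$, where $C$ is independent of $r$. This suffices, because the range is a subspace of the finite-dimensional space $\mathcal H$.

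Write $\mathcal G_t=\{|x'|<t,\ f_-<x_n<f_+\}$. A bar denotes the vertical average across the gap.

*A local solution.* Let $w$ minimize the Dirichlet integral in $\mathcal G_{4r}$ subject to $w=\phi(x')$ on $|x'|=4r$. Truncation gives $|w|\le Cr^\alpha$. We have $|\nabla\bar w|\le(1+Cr)\overline{|\nabla w|}$ and $f_+-f_-=(1+O(r^\gamma))Q$. Comparison with the competitor $\phi(x')$ therefore gives
$$\int_{|x'|<4r}Q|\nabla\bar w|^2\le(1+Cr^\gamma)\int_{|x'|<4r}Q|\nabla\phi|^2.$$
The function $\bar w-\phi$ is bounded and vanishes on $|x'|=4r$. Since $\operatorname{div}(Q\nabla\phi)=0$, it is orthogonal to $\phi$ for this energy. Hence
$$\int_{|x'|<4r}Q|\nabla(\bar w-\phi)|^2\le Cr^{d+2\alpha+\gamma}.$$
Integrating along rays from $4r$ to $r/2$ yields $|\pi_{r/2}\bar w-\phi|\le Cr^{\gamma/2}$.

*Runge approximation.* Let $A=\mathcal G_{3r}\setminus\overline{\mathcal G_{r/4}}$. We show that $w$ lies in the $L^2(A)$-closure of the functions $u^H_*$.

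Suppose $f\in L^2(A)$ is orthogonal to all of them. Let $Z\in X(\Omega^0)$ solve $\int\nabla Z\cdot\nabla\psi=\int_Af\psi$ for all $\psi\in X(\Omega^0)$. The right side is a bounded functional because $A$ stays away from the cusp. Taking $\psi=w_*$ and using (15), we get
$$0=\int Z\,\Delta\tilde H=\int_{\partial B_{3N}}(Z\,\partial_rH-H\,\partial_rZ)$$
for every harmonic polynomial $H$. So every coefficient in the exterior spherical harmonic expansion of $Z$ vanishes. By analyticity, $Z=0$ in the connected set $\Omega^0\setminus\overline{\mathcal G_{3r}}$.

Let $\zeta(x')$ be a cutoff that equals $1$ for $|x'|\le3r$ and vanishes near $|x'|=4r$. Extend $\zeta w$ by zero outside $\mathcal G_{4r}$. Then
$$\int_Afw=\int\nabla Z\cdot\nabla(\zeta w)=\int_{\mathcal G_{4r}}\nabla Z\cdot\nabla w=0,$$
by the minimality of $w$. This proves the approximation claim.

*Conclusion.* By local estimates for the Neumann problem, we can now choose $H$ such that $|u^H_*-w|\le r^{\alpha+1}$ in the part of the gap where $r/2\le|x'|\le2r$.

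Take $k_\pm=0$ and let $\varepsilon\to0$. Near $|x'|=2r$ the functions $u^H$ are uniformly Lipschitz and converge to $u^H_*$ in the gap. So for small $\varepsilon$ we have $|u^H|\le Cr^\alpha$ in the gap at $|x'|=2r$, with $C$ independent of $r$ and $H$. The maximum principle extends this bound to the gap over $|x'|\le2r$.

In $D_\pm\cap B_r$, replace $u^H$ by the harmonic function with boundary values $x\mapsto u^H(x',g_\pm(x'))$. Since $k_\pm=0$, the result is still a solution in $B_r$, and it is bounded by $Cr^\alpha$. By (14), Lemma 5 applies to it with $M\le C$, independently of $r$ and $H$.

Let $\varepsilon\to0$ in (12) and (13), and then let $s\to0$ in (13). We obtain
$$|\phi_H-\pi_{r/2}u^H_*|\le Cr^\gamma,\qquad |u^H_*(x',0)-\overline{u^H_*}(x')|\le Cr^{\alpha+1}\quad(|x'|=r/2).$$
Combining the estimates gives $|\phi_H-\phi|\le C(r^\gamma+r+r^{\gamma/2})$, as required.

### 6.3 End of the proof

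Consider any sequence of parameters and scales with $\rho_j\le s_j\to0$. Apply Lemma 7 to $u^H$, and let $V$ be a limit profile. Use (13) with $s=Ls_j$ and fixed $t$. Let $j\to\infty$, and then $t\to0$. By (16),
$$|\pi_LV-\phi_H|\le C_H/L\qquad(L\ge1).$$
So $V$ has leading term $\phi_H$.

*Part (a).* Every pair $(\tau,\kappa)$ with $\sigma\le1$ arises from such a sequence. Every $\phi\in\mathcal H$ equals some $\phi_H$. This proves existence for $\sigma\le1$. Uniqueness follows from Lemma 6. The remaining pairs are obtained from the scaling law
$$V^\phi_{s^2\tau,\,s\kappa}(sy)=s^\alpha V^\phi_{\tau,\kappa}(y).$$

For fixed $\phi$ and $\sigma\le1$, these profiles satisfy the bounds of Lemma 7 uniformly. They also satisfy $|\pi_LV-\phi|\le C/L$ uniformly. Hence any limit of them is again a profile with leading term $\phi$. By compactness and uniqueness, $\nabla V^\phi_{\tau,\kappa}(y)$ is jointly continuous in $(\tau,\kappa,y)$ on $\{\sigma\le1,\ y_n\ge0,\ \sigma+|y|>0\}$.

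*Part (c).* Take any sequence of parameters and points with $s_j:=R(x_j)\to0$. Put $y_j=x_j/s_j$, $\tau_j=\varepsilon_j/s_j^2$ and $\kappa_j=k_j/s_j$. Along a subsequence these converge, with $\sigma+|y|=1$, and the $x_j$ lie in one phase.

Lemma 7 gives the limit of $s_j^{1-\alpha}\nabla u^H(x_j)$ in terms of $V^{\phi_H}_{\tau,\kappa}$. By the scaling law and joint continuity, $s_j^{1-\alpha}$ times the main term in (c) has the same limit. The sequence was arbitrary, so (c) follows.

*Part (b).* Let $\rho\to0$ in (c) at a fixed point $(x',0)$. This gives $\nabla'u^H_*(x',0)=\nabla\phi_H(x')+o(|x'|^{\alpha-1})$ as $x'\to0$. Integration gives the expansion. Surjectivity was proved in §6.2.

*Part (d).* The upper bound follows from Theorem 1. Suppose $\phi_H\ne0$. By (13), (16) and the convergence $u^H\to u^H_*$, we can fix $L$ so that $|\pi_{L\rho}u^H|\ge|\phi_H|/2$ for all small $\rho$. Then $u^H(\cdot,0)$ oscillates by at least $c\rho^\alpha$ on $|x'|=L\rho$, which gives the lower bound.

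If $\phi_H=0$, then $V=0$. Use (c) where $R(x)$ is small and Theorem 1 elsewhere. ∎

## 7. Proof of Theorem 3

By linearity and rotation invariance of the model problem, it suffices to compute the profile for $\phi=|y'|^{\alpha-1}y_1$. Put $\ell=\sqrt{\varepsilon/\mu}$ and $\nu=k/(2\sqrt{\mu\varepsilon})$, and write $t=y_n$. After division by $\mu$, equation (3) with $(\tau,\kappa)=(\varepsilon,k)$ reads $\mathcal LV=0$ at $t=0^+$, where
$$\mathcal L=\operatorname{div}'\big((\ell^2+|y'|^2)\nabla'\big)+2\nu\ell\,\partial_t.$$

**A kernel.** For $t>0$ define
$$\Psi(y',t)=c\int_{\mathbb R^d}\sin(\xi\cdot y')\,\xi_1|\xi|^{\alpha-1}e^{-t|\xi|}\,d\xi,$$
with $c$ chosen so that $\partial_1\Psi(0',t)=t^{-n-\alpha}$. The function $\Psi$ is harmonic and homogeneous of degree $-d-\alpha$. It equals $y_1$ times a function of $(|y'|,t)$. For every $j\ge0$,
$$|\nabla^j\Psi|\le C_j(|y'|+t)^{-d-\alpha-j},\qquad |\partial_t^j\Psi|\le C_j|y'|\,t^{-n-\alpha-j}.$$
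The first bound is immediate for $|y'|\le t$. For $|y'|>t$, split the integral smoothly at $|\xi|=1/|y'|$ and integrate by parts in the high-frequency part. The second bound follows from the first, since $\Psi(0',t)=0$.

Under the Fourier transform, $\operatorname{div}'(|y'|^2\nabla')$ becomes $\sum_i\xi_i\Delta_\xi(\xi_i\,\cdot)$. Let $m(\xi)=\xi_1|\xi|^{\alpha-1}e^{-t|\xi|}$. Each $\xi_im$ belongs to $W^{2,1}(\mathbb R^d)$, so no term supported at $\xi=0$ arises. Using $\alpha(\alpha+d)=d-1$, we compute
$$\sum_i\xi_i\Delta_\xi(\xi_im)=\big(t^2|\xi|^2-(2\alpha+n)t|\xi|\big)m.$$
Therefore
$$\mathcal L\Psi=(t^2-\ell^2)\,\partial_t^2\Psi+\big((2\alpha+n)t+2\nu\ell\big)\,\partial_t\Psi.$$
For $t>\ell$ set
$$J(t)=(t^2-\ell^2)^{\alpha+\frac n2-1}\Big(\frac{t-\ell}{t+\ell}\Big)^\nu.$$
Then $J\,\mathcal L\Psi=\partial_t\big((t^2-\ell^2)J\,\partial_t\Psi\big)$.

**The profile.** Define
$$V(y',y_n)=c_n\int_\ell^\infty J(s)\,\Psi(y',|y_n|+s)\,ds. \tag{17}$$
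Since $J(s)\le s^{2\alpha+n-2}$, the integral converges and can be differentiated under the integral sign in each closed half-space. Also $V(0)=0$ and $|\nabla V|\le C(\ell+|y|)^{\alpha-1}$.

The expression $(s^2-\ell^2)J(s)\,\partial_s\Psi(y',s)$ vanishes at $s=\ell$ and is $O(s^{\alpha-1})$ as $s\to\infty$. Hence $\mathcal LV=0$ at $y_n=0^+$, and $V$ is a profile.

By dominated convergence, as $r\to\infty$,
$$r^{-\alpha}V(ry)\to V_0(y):=c_n\int_0^\infty s^{2\alpha+n-2}\,\Psi(y',|y_n|+s)\,ds.$$
By homogeneity and symmetry, the trace of $V_0$ is a multiple of $\phi$. So $V_0$ is a multiple of the Poisson extension $\Phi$ of $\phi$. We compare the two at $(0',1)$. First,
$$\partial_1V_0(0',1)=c_n\,\mathrm B(2\alpha+n-1,1-\alpha).$$
Second, the spherical mean of $\partial_1\phi$ is $\frac{d+\alpha-1}d|y'|^{\alpha-1}$, so the Poisson formula gives
$$\partial_1\Phi(0',1)=\frac{d+\alpha-1}{d}\cdot\frac{\mathrm B(\frac{d+\alpha-1}2,1-\frac\alpha2)}{\mathrm B(\frac d2,\frac12)}=\frac{\Gamma(\frac{n+\alpha}2)\Gamma(1-\frac\alpha2)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}.$$
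These values agree by the definition of $c_n$. Hence $V_0=\Phi$ and $V=V^\phi_{\varepsilon,k}$.

**The field on the segment.** Formula (17) gives $\nabla'V(0)=\ell^{\alpha-1}E(\nu)e_1$.

We have $E(0)=\frac12c_n\mathrm B(\alpha+\frac n2,\frac{1-\alpha}2)$. The duplication formula for $\Gamma$ turns this into the first identity in (5). For the second, substitute $s=2\nu t$ and use dominated convergence with $(\frac{s-1}{s+1})^\nu\le e^{-2\nu/s}$.

Since $E$ is positive and continuous, (5) implies $\ell^{\alpha-1}E(\nu)\asymp\rho^{\alpha-1}$. Theorem 2(c) now gives (4).

When $k=0$, the trace of $V$ is $y_1$ times a smooth radial function, and (3) reduces to the hypergeometric equation in $-|y'|^2/\ell^2$. Its solution regular at $0$ gives
$$V(y',0)=E(0)\,\ell^{\alpha-1}\,y_1\;{}_2F_1\Big(\frac{1-\alpha}2,\frac{n+\alpha}2;\frac{n+1}2;-\frac{|y'|^2}{\ell^2}\Big). \tag{18}$$

**Positivity for balls.** Let $D_\pm$ be balls and $H=x_1$. Then $u=u^H$ is odd in $x_1$ and even in $x_2,\dots,x_{n-1}$.

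For $t>0$, the function $\psi=(x_1-u-t)_+\mathbf 1_{\{x_1>0\}}$ lies in $H^1$ and has compact support. Let $\mathbf n$ be the outer normal of the balls. Testing the equation with $\psi$ gives
$$\int a|\nabla\psi|^2=\int a\,\partial_1\psi=-\sum_\pm(1-k_\pm)\int_{\partial D_\pm}\psi\,\mathbf n_1\le0.$$
Hence $u\ge x_1$ in $\Omega\cap\{x_1>0\}$. The same inequality holds for $u^H_*$.

It follows that $\pi_tu^H_*=b(t)|x'|^{\alpha-1}x_1$ with $b(t)\ge t^{1-\alpha}$. Balls are smooth, so we may take $\gamma\in(1-\alpha,1)$ in (16). For small $t$ this gives
$$b=\lim_{s\to0}b(s)\ge t^{1-\alpha}-Ct^\gamma>0.$$

For small $\rho$, the lower bound $|\nabla u|\ge c\rho^{\alpha-1}$ on the segment now follows from (4). For the remaining $\rho$ it follows from $\partial_1u(0',x_n)\ge1$, which is a consequence of $u\geq x_1$ for $x_1>0$. The upper bound follows from Theorem 1. ∎
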